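# The Minimax Redundancy of Memoryless Sources on Alphabets of Every Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimax expected redundancy $R(n,k)$ of $n$ independent samples from an unknown law on $k$ letters, which is also the capacity of the multinomial channel. Its asymptotics are classical for fixed $k$, but their extension to growing alphabets, in particular to $k=\Theta(n)$, has remained open. We prove that, for all $n$ and $k$,
$$R(n,k)=k\,\mathcal C(n/k)-\tfrac12\log(1+n/k)+O\big(1+\log_+(k/n)\big).$$
Here $\mathcal C$ is the capacity of the average-power-limited Poisson channel, and the implied constant is absolute. For $k=o(n)$ we also find the first correction to the Xie–Barron formula. It comes from the faces of the simplex, and its coefficient is the value of a one-dimensional convex problem. It follows that the Xie–Barron formula is accurate to $o(1)$ exactly when $k=o(n^{1/3})$.

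## 1. Introduction

A memoryless source on $k\ge2$ letters is a point of the simplex
$$\Sigma_k=\{\theta\in[0,\infty)^k:\ \theta_1+\dots+\theta_k=1\}.$$
The letter counts in a sample of length $n$ have the multinomial law $P_\theta$. The *minimax redundancy* is
$$R(n,k)=\min_Q\max_{\theta\in\Sigma_k}D(P_\theta\|Q)=\max_W I_W(n).\tag{1.1}$$
Here $D$ is relative entropy in nats, $Q$ ranges over laws on count vectors, and $W$ ranges over priors on $\Sigma_k$. We write $I_W(n)$ for the mutual information between $\theta\sim W$ and the counts. The first expression in (1.1) is the least expected excess length that a universal code can guarantee. The second is the capacity of the multinomial channel. Their equality is the redundancy–capacity theorem, see [5].

For fixed $k$, following work of Krichevsky and Trofimov [9] and of Clarke and Barron [4], Xie and Barron [17] proved that $R(n,k)=X(n,k)+o(1)$, where
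$$X(n,k)=\frac{k-1}{2}\log\frac{n}{2\pi e}+\log\frac{\pi^{k/2}}{\Gamma(k/2)}.\tag{1.2}$$
For $k=2$, the recent explicit bounds in [6] place the remainder between $-O(n^{-1/2})$ and $O(1/\log n)$.

In many applications the alphabet is not small compared to the sample. The worst-case analogue of (1.1) is given by an explicit sum, and has been analyzed for all ranges of $k$ by Orlitsky and Santhanam [13], Szpankowski and Weinberger [15], and Yang and Barron [18]. No such sum is available for (1.1), because the optimal prior is not known. Shamir [14] showed that each parameter costs roughly $\frac12\log(n/k)$ when $k$ is well below $n$. Baniasadi, Favano, Barletta and Dytso [2] give computable bounds for all $n$ and $k$. They pose the problem of characterizing the capacity when $n$ and $k$ grow together, particularly when $k=\Theta(n)$.

In this paper we solve that problem. Let $\mathcal C(\rho)$ be the supremum of $I(\Lambda;Y)$, where $Y$ is Poisson with random mean $\Lambda\ge0$ and $\mathbb E\Lambda\le\rho$. Theorem 5.3 states that
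$$R(n,k)=k\,\mathcal C(n/k)-\tfrac12\log(1+n/k)+O\big(1+\log_+(k/n)\big),\tag{1.3}$$
uniformly in $n$ and $k$. Thus, for $k=O(n)$, a function of one variable determines $R$ up to a bounded error. Theorem 4.2 states that, whenever $n/k\to\infty$,
$$R(n,k)=X(n,k)+(\kappa+o(1))\,\eta,\qquad \eta=\frac{k\,\Gamma(k/2)}{\Gamma((k-1)/2)\sqrt{\pi n}}\asymp\frac{k^{3/2}}{\sqrt n}.\tag{1.4}$$
The universal constant $\kappa\in(1.49,2.37)$ is the value of a convex problem on the half-line. Like $\mathcal C$, it is characterized variationally and not in closed form.

The two results together give the second term of $\mathcal C(\rho)$ as $\rho\to\infty$. The first term is $\frac12\log\rho$; see [10, 12], and see [3] for further bounds. High-power expansions for the related channel with a peak constraint appear in [19].

We use product laws conditioned on their total, as Yang and Barron [18] do for the worst-case problem. Poisson sampling was used for that problem in [1], and for a related molecular channel in [7]. Concentration of a Poisson sample size suggests the first term of (1.3), but by itself leaves an error of order $\sqrt n$ when $k\asymp n$. We remove this error by an inequality valid for every Poisson prior, and by concavity in the sample size. For (1.4) we solve one boundary problem and attach its solution to each face of the simplex. This refines the addition of mass near the faces in [17].

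## 2. Some Facts about Multinomial and Poisson Sampling

Throughout, $\rho=n/k$ when $n$ and $k$ are given, and $\log_+=\max(\log,0)$. The letters $C,c$ denote positive constants, which are absolute except in Section 4.

### 2.1. Product laws

Let $p_\lambda(y)=e^{-\lambda}\lambda^y/y!$. We write $\Pi_\lambda f$ and $B_\lambda f$ for the means of $f$ under $p_\lambda$ and under the binomial law with parameters $(n,\lambda/n)$. Put $\Delta f(y)=f(y+1)-f(y)$. A measure $\nu$ on $[0,\infty)$ has *output*
$$m_\nu(y)=\int p_\lambda(y)\,d\nu(\lambda).$$
For a positive sequence $m$, normalized or not, we set $D(p_\lambda\|m)=\sum p_\lambda\log(p_\lambda/m)$.

If $Q_W$ is the law of the counts under $W$, then
$$\int D(P_\theta\|Q)\,dW=I_W(n)+D(Q_W\|Q).\tag{2.1}$$
The same identity holds for the Poisson channel. The function $j\mapsto I_W(j)$ is concave. Indeed, in terms of the letters $Z_1,Z_2,\dots$, its increments are $H(Z_{j+1}|Z_1,\dots,Z_j)-H(Z_1|\theta)$, and these decrease.

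For a positive sequence $m$, define a law on count vectors by
$$Q_m(y)=\frac{m(y_1)\cdots m(y_k)}{m^{*k}(n)},$$
where $*$ denotes convolution. With $\lambda_i=n\theta_i$ we have $P_\theta(y)=\prod_i p_{\lambda_i}(y_i)/p_n(n)$. Therefore
$$D(P_\theta\|Q_m)=\log\frac{m^{*k}(n)}{p_n(n)}+\sum_{i=1}^k\Big[D(p_{\lambda_i}\|m)+(\Pi_{\lambda_i}-B_{\lambda_i})g_m\Big],\tag{2.2}$$
where $g_m(y)=\log(y!\,m(y))$. The last term is controlled by an elementary lemma.

**Lemma 2.1.** *If $f$ is convex on $\mathbb N_0$ and has polynomial growth, then for $0\le\lambda\le n$,*
$$0\le(\Pi_\lambda-B_\lambda)f\le\frac{\lambda^2}{n}\,\Pi_\lambda\Delta^2f.$$

*Proof.* Let $F(j)$ be the mean of $f$ under the binomial law with parameters $(j,\lambda/n)$, and let $N\sim p_n$. Then $F$ is convex, $B_\lambda f=F(n)$ and $\Pi_\lambda f=\mathbb EF(N)$. Jensen's inequality gives the lower bound. Convexity also gives $F(N)-F(n)\le(N-n)\Delta F(N)$. The right side has mean $n\,\mathbb E\Delta^2F(N)=n(\lambda/n)^2\,\Pi_\lambda\Delta^2f$. ∎

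### 2.2. The Jeffreys mixture

The measure $d\nu_0=\lambda^{-1/2}d\lambda$ has output $m_0(y)=\Gamma(y+\frac12)/y!$, and $Q_{m_0}$ is the Jeffreys mixture of [9]. Its behavior near a face is described by the function
$$\varepsilon(\lambda)=D(p_\lambda\|m_0)+\tfrac12\log(2\pi e).$$
We use an integral representation of the type found in [8]. For $0<t<1$ put $\sigma=-\log(1-t)$ and
$$\omega(t)=\frac1{t^2}\left(\frac{\sinh(\sigma/2)}{\sigma/2}-1\right).$$
This function is integrable on $(0,1)$. It is increasing, since it is $(\sigma/t)^2$ times a power series in $\sigma$ with nonnegative coefficients. Also $\omega(0+)=1/24$.

**Lemma 2.2.** *We have*
$$\varepsilon(\lambda)=\int_1^\infty e^{-\lambda t}\,\frac{dt}{t^2}-\int_0^1e^{-\lambda t}\omega(t)\,dt.\tag{2.3}$$
*Moreover, uniformly for $k\le n$ and $\theta\in\Sigma_k$,*
$$D(P_\theta\|Q_{m_0})=X(n,k)+\sum_{i=1}^k\varepsilon(n\theta_i)+O(k^2/n).\tag{2.4}$$

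*Proof.* Up to an affine function of $y$,
$$g_{m_0}(y)=\log\Gamma(y+\tfrac12)=\int_0^1\big[(1-t)^y-1+yt\big]\big(t^{-2}+\omega(t)\big)\,dt.$$
Indeed, by Frullani's integral, both sides have second difference $\log\frac{y+3/2}{y+1/2}$.

Since $\Pi_\lambda(1-t)^y=e^{-\lambda t}$, the two sides of (2.3) have the same second derivative. Both tend to zero at infinity. For the left side this follows from Stirling's formula and $\Pi_\lambda(y\log y)=\lambda\log\lambda+\frac12+o(1)$. This proves (2.3).

Next put $d_n(x)=e^{-x}-(1-x/n)^n$ for $0\le x\le n$. Considering $x\le\sqrt n$ and $x>\sqrt n$ separately gives
$$d_n(x)=\frac{x^2e^{-x}}{2n}+O\big(n^{-2}(x^3+x^4)e^{-x}\big).$$
Hence
$$(\Pi_\lambda-B_\lambda)g_{m_0}=\int_0^1d_n(\lambda t)\big(t^{-2}+\omega(t)\big)\,dt=\frac{\lambda}{2n}+O(1/n).$$
These terms sum to $\frac12+O(k/n)$ in (2.2). The generating function of $m_0$ is $\sqrt{\pi/(1-z)}$, so
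$$m_0^{*k}(n)=\frac{\pi^{k/2}\,\Gamma(n+k/2)}{n!\,\Gamma(k/2)}=\frac{\pi^{k/2}n^{k/2-1}}{\Gamma(k/2)}\,e^{O(k^2/n)}.$$
Together with $p_n(n)=(2\pi n)^{-1/2}e^{O(1/n)}$, this gives (2.4). ∎

We record some consequences of (2.3):
$$|\varepsilon(\lambda)|\le\frac{C}{1+\lambda},\qquad \varepsilon(\lambda)\le e^{-\lambda}-\frac1{24(1+\lambda)},\qquad \lim_{\lambda\to\infty}\lambda\varepsilon(\lambda)=-\frac1{24}.\tag{2.5}$$
In addition, $e^\lambda\varepsilon(\lambda)$ is decreasing. By definition, its initial value is $\varepsilon(0)=\frac12\log(2e)$.

### 2.3. The Poisson channel

Write $I(w)$ for the mutual information of the Poisson channel with input law $w$. The function $\mathcal C$ is concave and nondecreasing. The geometric law maximizes entropy for a given mean, so
$$\mathcal C(\rho)\le\log(1+\rho)+\rho\log(1+1/\rho).\tag{2.6}$$
Let $\gamma_\rho$ be the output of the probability law proportional to $e^{-\lambda/2\rho}d\nu_0$. It has mean $\rho$, and
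$$\gamma_\rho(y)=\frac{m_0(y)}{\sqrt{\pi(1+2\rho)}}\Big(\frac{2\rho}{1+2\rho}\Big)^y.$$

**Lemma 2.3.** *For $\rho\ge1$ we have $\mathcal C(\rho)=\frac12\log\rho+O(\rho^{-1/2})$. If $w$ has mean $\rho$ and output $q$, then*
$$\tfrac12D(q\|\gamma_\rho)\le\mathcal C(\rho)-I(w)+C\rho^{-1/2}.$$

*Proof.* By (2.1) and the definition of $\varepsilon$,
$$I(w)+D(q\|\gamma_\rho)=\tfrac12\log\rho+\int\varepsilon\,dw+O(1/\rho).$$
Take $w$ proportional to $e^{-\lambda/2\rho}d\nu_0$. Then (2.5) gives $\mathcal C(\rho)\ge\frac12\log\rho-C\rho^{-1/2}$. In particular $\mathcal C$ is unbounded, hence strictly increasing, and the mean constraint may be taken with equality.

For general $w$, (2.5) and the entropy inequality give
$$\int\varepsilon\,dw\le q(0)\le\tfrac12D(q\|\gamma_\rho)+\tfrac12(e^2-1)\gamma_\rho(0).$$
Hence $I(w)+\frac12D(q\|\gamma_\rho)\le\frac12\log\rho+C\rho^{-1/2}$. Both assertions follow. ∎

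We also need a local limit theorem for laws near $\gamma_\rho$.

**Lemma 2.4.** *Let $q$ be a probability law with $\|q-\gamma_\rho\|_1\le\rho^{-1/5}$.*

*(a) If $\rho$ and $k$ are large enough, then $\max_jq^{*k}(j)\le C/(\rho\sqrt k)$.*

*(b) Suppose that $\rho,k\to\infty$, and that $q$ has mean $\rho$ and third moment $O(\rho^3)$. If $j-k\rho=o(\rho\sqrt k)$, then $q^{*k}(j)\sim1/(2\rho\sqrt{\pi k})$.*

*Proof.* Let $Y,Y'$ be independent with law $q$, and put $\phi(\tau)=\mathbb Ee^{i\tau Y/\rho}$. As $\rho\to\infty$, $Y/\rho$ converges in law to $\chi_1^2$. Thus the event $\frac12\le|Y-Y'|/\rho\le1$ has probability at least $c$. It follows that
$$1-|\phi(\tau)|^2=\mathbb E\big[1-\cos(\tau(Y-Y')/\rho)\big]\ge c\tau^2\qquad(|\tau|\le1).$$

The characteristic function of $\gamma_\rho$ is $(1+2\rho(1-e^{i\xi}))^{-1/2}$. For $1\le|\tau|\le\pi\rho$ and large $\rho$, this gives
$$|\phi(\tau)|\le(1+\tau^2)^{-1/4}+\rho^{-1/5}\le\min\big(0.9,\ 3|\tau|^{-1/5}\big).$$
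The integral of $|\phi|^k$ over this range is $O(0.9^k)$. Fourier inversion now gives (a).

Under the hypotheses of (b), the variance of $Y/\rho$ tends to $2$, and $\phi(\tau/\sqrt k)^ke^{-i\tau\sqrt k}\to e^{-\tau^2}$. Dominated convergence in the inversion formula gives (b). ∎

## 3. A 1-d Boundary Problem

By (2.4), the Jeffreys mixture pays an excess $\varepsilon(n\theta_i)$ at the face $\{\theta_i=0\}$. We can cancel this excess by replacing $m_0$ with $m_0e^u$, at a cost in normalization. Call a finitely supported sequence $u$ *feasible* if $\Pi_\lambda u\ge\varepsilon(\lambda)$ for all $\lambda\ge0$, and define
$$\kappa=\inf_{u\text{ feasible}}\ \sum_ym_0(y)\big(e^{u(y)}-1\big).\tag{3.1}$$

The dual problem concerns priors. Put $\psi(r)=r\log r-r+1\ge0$. For a measure $\nu\ge0$ with $\int d\nu/(1+\lambda)<\infty$, set
$$J(\nu)=\int\varepsilon\,d\nu-\sum_ym_0(y)\,\psi\Big(\frac{m_\nu(y)}{m_0(y)}\Big).\tag{3.2}$$
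We call $\nu$ *admissible* if $m_\nu-m_0$ decays exponentially.

**Proposition 3.1.** *We have $\kappa=\sup\{J(\nu):\nu\text{ admissible}\}$, and $1.49<\kappa<2.37$.*

*Proof.* If $u$ is feasible, then $\int\varepsilon\,d\nu\le\sum m_\nu u$. The inequality $ru\le e^u-1+\psi(r)$ therefore gives $J(\nu)\le\kappa$.

Since $e^\lambda\varepsilon(\lambda)$ decreases, $u=\varepsilon(0)1_{\{0\}}$ is feasible. Hence $\kappa\le\sqrt\pi(\sqrt{2e}-1)<2.37$.

For the lower bound, note that $\int_0^1\omega=1-\varepsilon(0)$. Since $\omega$ increases, Chebyshev's integral inequality gives
$$J(\nu_0)=\sqrt\pi\Big(\frac23-\int_0^1\frac{\omega(t)}{\sqrt t}\,dt\Big)\ge\sqrt\pi\Big(\log2-\frac13\Big).$$
Adding to $\nu_0$ an atom of mass $\sqrt\pi(\sqrt{2e}-1)$ at the origin increases $J$ by
$$\sqrt\pi\big(\sqrt{2e}-1-\tfrac12\log(2e)\big)>0.85.\tag{3.3}$$
The two expressions sum to more than $1.49$.

It remains to exclude a duality gap. Restrict (3.1) to sequences supported in $\{0,\dots,L\}$, and multiply the constraint by $1+\lambda$. By (2.5) it becomes an inequality between continuous functions on the compact space $[0,\infty]$, which $u=1_{\{0\}}$ satisfies strictly. The Lagrange multiplier theorem [11, §8.3] provides a finite measure $\mu_L\ge0$ on $[0,\infty]$ such that
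$$\kappa\le\sum_{y\le L}m_0(e^u-1)+\int(1+\lambda)\big(\varepsilon(\lambda)-\Pi_\lambda u\big)\,d\mu_L\tag{3.4}$$
for every $u$ with this support.

Taking $u=1_{\{0\}}$ and using (2.5), we see that $\mu_L$ has mass at most $24\sqrt\pi(e-1)$. Minimizing (3.4) over $u$ gives
$$\kappa\le\int(1+\lambda)\varepsilon\,d\mu_L-\sum_{y\le L}m_0\,\psi(m_L/m_0),\qquad m_L(y)=\int(1+\lambda)p_\lambda(y)\,d\mu_L.$$
Let $\mu$ be a weak limit point of $\mu_L$ as $L\to\infty$, and let $\nu_*$ be the restriction of $(1+\lambda)\mu$ to $[0,\infty)$. Mass at infinity contributes nothing to the output, and contributes negatively to the integral. Fatou's lemma therefore gives $J(\nu_*)\ge\kappa$. Also $m_{\nu_*}(y)=O(1+y)$.

Finally we approximate $\nu_*$ by admissible measures. For $0<z<1$, let $\mathcal T_z\nu$ be the image of $e^{-(1-z)\lambda}d\nu$ under $\lambda\mapsto z\lambda$. Its output is $z^ym_\nu(y)$, and $\sqrt z\,\mathcal T_z\nu_0\le\nu_0$. Thus
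$$\nu_z=\nu_0+\sqrt z\,(\mathcal T_z\nu_*-\mathcal T_z\nu_0)$$
is nonnegative, and has output $m_0+z^{y+1/2}(m_{\nu_*}-m_0)$. In particular it is admissible.

By convexity of $\psi$, the sum in (3.2) is no larger for $\nu_z$ than for $\nu_*$. By (2.5) and dominated convergence, $\int\varepsilon\,d\nu_z\to\int\varepsilon\,d\nu_*$ as $z\to1$. Hence $\liminf_{z\to1}J(\nu_z)\ge\kappa$. ∎

## 4. Small Alphabets

We now show that each face of $\Sigma_k$ contributes one copy of the problem in Section 3. In this section all limits are taken as $n/k\to\infty$, with no other restriction on $k\ge2$. Note that $k^2/n=o(\eta)$.

### 4.1. The normalizing constant

Fix a positive sequence $m$ for which $f=m-m_0$ decays exponentially. Constants in this section may depend on $m$. For $0\le t\le1$ put $m_{(t)}=m_0+tf$ and
$$r_t(y)=k\,\frac{m_{(t)}^{*(k-1)}(n-y)}{m_{(t)}^{*k}(n)}.$$

**Lemma 4.1.** *Uniformly in $t$, we have $r_t(y)/\eta\to1$ for each fixed $y\in\mathbb Z$. For large $n/k$, we have $r_t(y)\le C\eta$ for $0\le y\le n/2$, and $r_t(y)\le C\eta\sqrt n$ for $0\le y\le n$.*

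*Proof.* We argue along sequences of triples $(n,k,t)$. After passing to a subsequence, either $k$ is constant or $k\to\infty$.

For fixed $l\ge1$, expanding $(m_0+tf)^{*l}$ shows that
$$m_{(t)}^{*l}(j)\sim\frac{\pi^{l/2}j^{l/2-1}}{\Gamma(l/2)}\qquad(j\to\infty),$$
uniformly in $t$. This proves all three statements when $k$ is constant.

Suppose that $k\to\infty$. Let $G(z)=\sum m_{(t)}(y)z^y$. It differs from $\sqrt{\pi/(1-z)}$ by a function whose derivatives are each bounded on $[0,1]$. Choose $z<1$ so that $q(y)=m_{(t)}(y)z^y/G(z)$ has mean $\rho$. Then
$$1-z=\frac{1+O(\rho^{-1/2})}{2\rho},\qquad G(z)\sim\sqrt{2\pi\rho},\qquad\|q-\gamma_\rho\|_1=O(\rho^{-1/2}),$$
and $q$ has third moment $O(\rho^3)$. Moreover
$$r_t(y)=\frac{k\,z^y}{G(z)}\cdot\frac{q^{*(k-1)}(n-y)}{q^{*k}(n)},\qquad\eta\sim\frac{k}{\sqrt{2\pi\rho}}.$$
The statements now follow from Lemma 2.4. ∎

The derivative of $\log m_{(t)}^{*k}(n)$ in $t$ is $\sum_{y\le n}f(y)r_t(y)$. Integrating over $t$, we obtain
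$$\log\frac{m^{*k}(n)}{m_0^{*k}(n)}=\eta\Big(\sum_yf(y)+o(1)\Big).$$
With $u=\log(m/m_0)$, formula (2.4) then gives, uniformly in $\theta$,
$$D(P_\theta\|Q_m)=X(n,k)+\eta\sum_yf(y)+\sum_{i=1}^k\big[\varepsilon(n\theta_i)-B_{n\theta_i}u\big]+o(\eta).\tag{4.1}$$

### 4.2. The upper bound

Let $u$ be feasible, and take $m=m_0e^u$. The sequence $u$ is a finite linear combination of the convex functions $(a-y)_+$. By Lemma 2.1, $|B_\lambda u-\Pi_\lambda u|\le C/n$ for $0\le\lambda\le n$. Each bracket in (4.1) is therefore at most $C/n$. Using (1.1) and taking the infimum over $u$, we get
$$\limsup\frac{R(n,k)-X(n,k)}{\eta}\le\kappa.\tag{4.2}$$

### 4.3. The lower bound

Let $\nu$ be admissible, take $m=m_\nu$, and write $r=r_1$. Give $(\Lambda,Y)$ the probability law
$$\frac1{m^{*k}(n)}\prod_{i=1}^kp_{\lambda_i}(y_i)\,d\nu(\lambda_i)\qquad\text{on }\{y_1+\dots+y_k=n\}.$$
Put $T=\sum\Lambda_i$ and $\theta=\Lambda/T$, and let $W$ be the law of $\theta$. Given $\Lambda$, the vector $Y$ has law $P_\theta$. Unconditionally it has law $Q_m$. By (2.1), (4.1) and symmetry,
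$$I_W(n)=X(n,k)+\eta\sum_yf(y)+k\,\mathbb E\varepsilon(n\theta_1)-k\,\mathbb Eu(Y_1)+o(\eta).\tag{4.3}$$

We have $k\,\mathbb P(Y_1=y)=m(y)r(y)$. For any sequence $\varphi(y)=O(1/(1+y))$, Lemma 4.1 gives
$$\frac k\eta\,\mathbb E\varphi(Y_1)\to\sum_ym(y)\varphi(y).\tag{4.4}$$
Here dominated convergence applies for $y\le n/2$, and the other terms contribute $O(k/(n\eta))=o(1)$. In particular (4.4) holds for $\varphi=u$.

To treat the term containing $\varepsilon$, condition on $Y_1=y$, with $y$ fixed. Then $\Lambda_1$ has law $p_\lambda(y)\,d\nu/m(y)$. The variable $T'=T-\Lambda_1$ has conditional first and second moments
$$(n-y+1)\frac{r(y-1)}{r(y)},\qquad(n-y+1)(n-y+2)\frac{r(y-2)}{r(y)}.$$
Thus $T'/n\to1$ in probability, and $n\theta_1$ converges in conditional law to $p_\lambda(y)\,d\nu/m(y)$.

Take $\varphi(y)=C/(1+y)$, with $C$ as in (2.5). By Jensen's inequality, $\varepsilon(\lambda)+B_\lambda\varphi\ge0$. These functions converge locally uniformly to $\varepsilon(\lambda)+\Pi_\lambda\varphi$. Summing over $y$ and applying Fatou's lemma gives
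$$\liminf\frac k\eta\,\mathbb E\big[\varepsilon(n\theta_1)+\varphi(Y_1)\big]\ge\int\varepsilon\,d\nu+\sum_ym(y)\varphi(y).$$
Subtract (4.4) and insert the result in (4.3). Since $mu-f=m_0\psi(m/m_0)$, we obtain
$$\liminf\frac{R(n,k)-X(n,k)}{\eta}\ge J(\nu).$$
Proposition 3.1 and (4.2) complete the proof of our first main result.

**Theorem 4.2.** *Let $\kappa$ be defined by (3.1). As $n/k\to\infty$, uniformly in $k\ge2$,*
$$R(n,k)=X(n,k)+(\kappa+o(1))\,\frac{k\,\Gamma(k/2)}{\Gamma((k-1)/2)\sqrt{\pi n}}.$$
*In particular,*
$$R(n,2)=\frac12\log\frac{\pi n}{2e}+\frac{2\kappa+o(1)}{\pi\sqrt n}.$$

*Remark.* Under the Jeffreys prior, $\theta_1$ has the beta law with parameters $(\frac12,\frac{k-1}2)$. By (2.4), this prior has mutual information $X+(J(\nu_0)+o(1))\eta$. By (3.3) it is not least favorable at this order.

## 5. Alphabets of Arbitrary Size

We now prove (1.3). Put
$$M=k\,\mathcal C(\rho)-\tfrac12\log(1+\rho),\qquad\ell=1+\log_+(k/n).$$
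Fix a large absolute constant $K$, and distinguish three ranges:

- **(I)** $\rho\le K$;
- **(II)** $\rho>K$ and $k\le n^{1/3}$;
- **(III)** $\rho>K$ and $k>n^{1/3}$, so that $k>\sqrt\rho$.

Stirling's formula gives
$$X(n,k)=\frac{k-1}2\log\rho+O(1)\tag{5.1}$$
for all $n$ and $k$. In range (II), both $\eta$ and $k\rho^{-1/2}$ are bounded. Theorem 4.2 and Lemma 2.3 therefore give $R=M+O(1)$ there. It remains to treat (I) and (III).

### 5.1. The upper bound

The following estimate requires no regularity of the input law.

**Lemma 5.1.** *Let $w$ be a compactly supported probability law on $[0,\infty)$, with mean $\rho>0$ and output $q$. Then $g_q$ is convex, and*
$$\int\lambda^2\,\Pi_\lambda\Delta^2g_q\,dw\le C\rho\big(1+\log_+(1/\rho)\big).$$

*Proof.* Let $\Lambda\sim w$, and let $Y$ be Poisson with mean $\Lambda$. For each $y$ put
$$A_j=\mathbb E[\Lambda^j;Y=y],\qquad a=\frac{A_1}{A_0},\qquad b=\frac{A_2}{A_1},\qquad V=\mathbb E[(\Lambda-Y)^2;Y=y].$$
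Then $a\le b$ and $\Delta^2g_q(y)=\log(b/a)\ge0$. The integral to be estimated is $\sum_yA_2\log(b/a)$. We have $\sum_yV=\rho$, and
$$A_0\,a(b-a)=A_2-A_1^2/A_0\le V.$$

If $b\le2a$, then $A_2\log(b/a)\le A_0\,b(b-a)\le2V$. These terms sum to at most $2\rho$.

If $b>2a$, then $A_2\le2V$. With $t=4(y+1)$, write
$$A_2\log\frac ba=2A_2\log\frac bt+A_2\log\frac{t^2A_0}{A_2}.\tag{5.2}$$
Apply Jensen's inequality to $x\log_+(x/t)$, under the measure $\Lambda1_{\{Y=y\}}\mathbb P/A_1$. It bounds the sum of the first terms in (5.2) by
$$2\,\mathbb E\Big[\Lambda^2\log_+\frac{\Lambda}{4(Y+1)}\Big]\le C\rho.$$
Here we used $\mathbb P(Y\le\Lambda/4\mid\Lambda)\le e^{-c\Lambda}$.

For $y\ge1$, the second term in (5.2) is at most
$$t^2A_0\le64y^2A_0\le128(V+A_2)\le384V.$$
For $y=0$ we have $A_0\le1$ and $A_2\le\min(1,\rho)$. That term is then at most $A_2\log(16/A_2)\le C\rho(1+\log_+(1/\rho))$. ∎

Given any prior $W$, let $w$ be the average of the laws of $n\theta_1,\dots,n\theta_k$. It has mean $\rho$. Let $q$ be its output. Integrating (2.2) with $m=q$, and using (2.1) and Lemmas 2.1 and 5.1, we get
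$$I_W(n)\le kI(w)+\log\frac{q^{*k}(n)}{p_n(n)}+C\ell.\tag{5.3}$$
The law $q^{*k}$ is a Poisson mixture, and $p_T(n)\le p_n(n)$ for every $T$. The logarithm in (5.3) is therefore nonpositive. This proves $I_W(n)\le M+C\ell$ in range (I).

It also proves this bound in range (III) if $I(w)\le\mathcal C(\rho)-(\log\rho)/(2k)$. Otherwise Lemma 2.3 gives $D(q\|\gamma_\rho)\le C\rho^{-1/2}\log\rho$. By Pinsker's inequality, Lemma 2.4(a) applies when $K$ is large, and $q^{*k}(n)/p_n(n)\le C/\sqrt\rho$. We conclude that, for all $n$ and $k$,
$$R(n,k)\le M+C\ell.\tag{5.4}$$

### 5.2. A prior on the intensities

The supremum defining $\mathcal C(\rho)$ is attained. Indeed, the laws of mean at most $\rho$ form a weakly compact set. On this set $I(w)=H(m_w)-\int H(p_\lambda)\,dw$ is continuous, because entropies grow only logarithmically with the mean.

Let $w$ be a maximizer, which has mean $\rho$, and let $q$ be its output. Let $\alpha+s\mu$ be a supporting line of $\mathcal C(\mu)$ at $\mu=\rho$. Then $\alpha\ge0$ and $s>0$, and the usual optimality condition holds:
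$$D(p_\lambda\|q)=\alpha+s\lambda\qquad\text{for }w\text{-almost every }\lambda.\tag{5.5}$$
To see this, apply the supporting-line bound to $(1-t)w+t\delta_\lambda$. It gives $D(p_\lambda\|(1-t)q+tp_\lambda)\le\alpha+s\lambda$. Let $t\to0$, and then integrate against $w$.

Suppose that $w$ gives positive mass to $(L,\infty)$, with conditional mean $\mu>L$. The conditioned law has output at most $q/w((L,\infty))$. Averaging (5.5) over this law and using (2.1), we find that
$$w((L,\infty))\le\exp\big(\mathcal C(\mu)-\alpha-s\mu\big).\tag{5.6}$$

**Lemma 5.2.** *In ranges (I) and (III) there is a random vector $\Lambda\in[0,\infty)^k$ with the following properties. Let $T=\sum\Lambda_i$, and let the $Y_i$ be conditionally independent Poisson variables with means $\Lambda_i$. Then*
$$\mathbb E(T-n)^2\le Cn,\qquad I(\Lambda;Y)\ge k\alpha+s\,\mathbb ET-\tfrac12\log(1+\rho)-C.$$

*Proof.* In range (I), take $\Lambda\sim w^{\otimes k}$. Then $I(\Lambda;Y)=k\alpha+sn$, so it suffices to show that $\int\lambda^2dw\le C\rho$.

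Since $\rho\le K$, we have $s\ge c$. By (2.6) and (5.6), $w((L,\infty))\le Ce^{-sL/2}$. For $\mu<1$, the input $\mu\delta_1+(1-\mu)\delta_0$ is determined by any nonzero output. Hence
$$\mathcal C(\mu)\ge(1-e^{-1})\mu\log(1/\mu).$$
For $\rho<1$, combine this at $\mu=\sqrt\rho$ with $\mathcal C(\sqrt\rho)\le\mathcal C(\rho)+s\sqrt\rho$ and (2.6). The result is $s\ge0.3\log(1/\rho)-C$. Thus $e^{-4s}\le C\rho$ throughout range (I), and
$$w((L,\infty))\le C\rho\,e^{-cL}\qquad(L\ge16).$$
This gives the second moment bound.

In range (III), Lemma 2.3 gives
$$s\ge\frac{\mathcal C(4\rho)-\mathcal C(\rho)}{3\rho}\ge\frac1{6\rho}.$$
By (5.6) and Lemma 2.3, $w((L,\infty))\le Ce^{-L/(7\rho)}$ for $L\ge\rho$. Thus $q$ has third moment $O(\rho^3)$. Also $D(q\|\gamma_\rho)=O(\rho^{-1/2})$. For large $K$, Lemma 2.4 gives
$$\frac{c}{\rho\sqrt k}\le q^{*k}(n)\le\max_jq^{*k}(j)\le\frac{C}{\rho\sqrt k}.\tag{5.7}$$

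Give $\Lambda$ the density $p_T(n)/q^{*k}(n)$ with respect to $w^{\otimes k}$. This density is at most $C\sqrt\rho$. The law of $Y$ therefore has relative entropy at most $\frac12\log\rho+C$ with respect to $q^{\otimes k}$. The information bound follows from (2.1) and (5.5).

For the moment bound, put $x=|T-n|/\sqrt n$. The formula $p_T(n)=p_n(n)(T/n)^ne^{n-T}$ gives
$$p_T(n)\le Cn^{-1/2}(1+x)^{-4}.$$
On the other hand, Jensen's inequality gives
$$\sum_jp_T(j)\big(1+|j-n|/\sqrt n\big)^{-2}\ge c(1+x)^{-2}.$$
Consequently
$$\int x^2p_T(n)\,dw^{\otimes k}\le\frac C{\sqrt n}\sum_jq^{*k}(j)\big(1+|j-n|/\sqrt n\big)^{-2}\le C\max_jq^{*k}(j).$$
Dividing by $q^{*k}(n)$ and using (5.7) gives $\mathbb Ex^2\le C$. ∎

### 5.3. Passing to a fixed sample size

If $n$ is bounded, then $M\le C\ell$ by (2.6), and the lower bound is trivial. Assume that $n$ is large, take $(\Lambda,Y)$ from Lemma 5.2, and put $N=\sum Y_i$. Define the affine function
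$$h(j)=k\alpha+sj-\tfrac12\log(1+\rho),\qquad h(n)=M.$$
We have $I(\Lambda;N)\le\mathbb ED(p_T\|p_n)\le\mathbb E(T-n)^2/n\le C$. The chain rule gives
$$I(\Lambda;Y\mid N)\ge\mathbb Eh(N)-C.\tag{5.8}$$

The upper bound (5.4), applied at sample size $j$, shows that
$$R(j,k)\le h(j)+C\ell+C\log_+\frac n{j+1}.\tag{5.9}$$
This also holds for $j=0$, where $R=0$. Since $\mathbb E(N-n)^2\le Cn$, Chebyshev's inequality gives $\mathbb E\log_+(n/(N+1))\le C$.

We now isolate an event on which $N$ is independent of $\Lambda$. For a suitable absolute constant $C_1$, the event $\mathcal G=\{|T-n|\le C_1\sqrt n\}$ has probability at least $\frac12$. Let $\upsilon$ be the uniform law on the integers $j$ with $|j-n|\le\sqrt n$. Its mean is $n$. By Stirling's formula, $p_T\ge c_1\upsilon$ on $\mathcal G$.

Given $(\Lambda,Y)$, let $Z\in\{0,1\}$ equal $1$ with probability
$$1_{\mathcal G}\,c_1\upsilon(N)/p_T(N).$$
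Then $\beta=\mathbb P(Z=1)\ge c_1/2$. Given $Z=1$, the variable $N$ has law $\upsilon$ and is independent of $\Lambda$. Given $(\Lambda,N,Z)$, the vector $Y$ is still multinomial with parameter $\Lambda/T$.

Let $W$ be the law of $\Lambda/T$ given $Z=1$. Concavity in the sample size gives
$$I(\Lambda;Y\mid N,Z=1)=\sum_j\upsilon(j)I_W(j)\le I_W(n)\le R(n,k).$$
On $\{Z=0\}$ we use (5.9). It follows that
$$I(\Lambda;Y\mid N)\le\log2+\beta R(n,k)+\mathbb E[h(N);Z=0]+C\ell.$$
Since $h$ is affine, $\mathbb Eh(N)=\beta M+\mathbb E[h(N);Z=0]$. Comparison with (5.8) yields $\beta(M-R(n,k))\le C\ell$. Together with (5.4), this establishes our second main result.

**Theorem 5.3.** *There is an absolute constant $A$ such that, for all $n\ge1$ and $k\ge2$,*
$$\Big|R(n,k)-k\,\mathcal C(n/k)+\tfrac12\log(1+n/k)\Big|\le A\big(1+\log_+(k/n)\big).$$
*In particular, $R(n,k)=k\,\mathcal C(n/k)+O(1)$ when $k=\Theta(n)$.*

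*Remark.* The error cannot be bounded uniformly over all $n$ and $k$. We have $R(1,k)=\log k$, whereas the low-power expansion of Wang and Wornell [16] gives $k\,\mathcal C(1/k)=\log k-\log\log k+O(1)$.

### 5.4. Two consequences

**Corollary 5.4.** *As $\rho\to\infty$,*
$$\mathcal C(\rho)=\frac12\log\rho+\frac{\kappa+o(1)}{\sqrt{2\pi\rho}}.$$

*Proof.* Let $k\to\infty$ with $n/k\to\rho$. Then $R/k\to\mathcal C(\rho)$, $X/k\to\frac12\log\rho$, and $\eta/k\to(2\pi\rho)^{-1/2}$. The claim follows because Theorem 4.2 is uniform in $k$. ∎

**Corollary 5.5.** *Let $n\to\infty$ and $k=k(n)\ge2$. Then $R(n,k)-X(n,k)\to0$ if and only if $k=o(n^{1/3})$.*

*Proof.* If $k=o(n)$, this follows from Theorem 4.2, since $\kappa>0$ and $\eta\asymp k^{3/2}/\sqrt n$.

Otherwise $k/n$ is bounded below along a subsequence. Martinez [12] proved that $\mathcal C(\rho)\ge\frac12\log(1+\rho)$ for all $\rho$. With (5.1) and Theorem 5.3, this gives
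$$R-X\ge\frac{k-1}2\log(1+k/n)-C\ell,$$
which tends to infinity along that subsequence. ∎
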